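\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mso}{\textsf{MSO}}
\newcommand{\slr}{\textsf{SLR}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Z}{\mathbb{Z}}

\title{Decidable Equivalence for MSO Transductions and Inductive Definitions of Graphs with Ports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether two finite constructions always build isomorphic graphs. The constructions are Monadic Second Order (\mso) transductions, which include the inductive definitions of the Separation Logic of Relations (\slr). The published decision procedures for this problem apply to outputs that are strings, trees or forests. We prove decidability for \emph{ported} outputs of any treewidth. These are the graphs in which, at each vertex, the edges that lie on cycles carry distinct labels. They include unordered forests, networks with numbered ports and doubly-linked heaps, and they need not have a root. The proof shows that a single \mso\ formula identifies every ported graph of treewidth at most $k$ by the number of its solutions of each size. For \slr\ definitions with the same unfolding trees and rules of bounded size, we obtain a randomized polynomial-time algorithm, whether or not the defined sets are \mso-definable. We also prove that no formula identifies all graphs of treewidth five in this way.
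\end{abstract}

\section{Introduction}

An infinite family of graphs can be given by a property of its members or by rules that build them. The usual language for properties is Monadic Second Order Logic (\mso) \cite{CE}. For rules, verification uses inductive definitions in Separation Logic, or in its generalization to relational structures, \slr. Iosif and Zuleger \cite{IZ} proved that \slr\ is strictly more expressive than \mso\ on guarded structures of bounded treewidth. The additional power has a cost: entailment in \slr\ contains the inclusion problem for context-free languages. They therefore asked for a fragment that stays within \mso, where entailment is decidable.

There is another way to compare two constructions, which does not require the sets they define to be \mso-definable. One can compare them \emph{unfolding by unfolding}. Consider the rules
\begin{align*}
\mathsf{Ring}() &\leftarrow \exists x\,\exists y\,.\ \D(x) * \D(y) * e(y,x) * \mathsf{Seg}(x,y)\\
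\mathsf{Seg}(x,y) &\leftarrow e(x,y)\\
\mathsf{Seg}(x,y) &\leftarrow \exists x'\,\exists y'\,.\ \D(x') * \D(y') * a(x,x') * b(y',y) * \mathsf{Seg}(x',y').
\end{align*}
They define the directed cycles labeled $a^n e\, b^n e$, a set that is not \mso-definable. If we exchange $a$ and $b$ in the last rule, every unfolding builds the same cycle as before, starting from the opposite side. The isomorphism sends a vertex created at depth $i$ to one created at depth $n-i$, so it is not \mso-definable either.

The map from unfolding trees to models is an \mso\ transduction. Our question is thus an instance of the \emph{equivalence problem}: given two \mso\ transductions and a context-free set of inputs, are the two outputs isomorphic for every input? This is decidable when the outputs are strings or ordered trees \cite{EM}, or rooted unordered forests \cite{BPS}. Boja\'nczyk and Schmude \cite{BS} posed the problem for outputs of bounded treewidth, and solved a variant in which isomorphism is replaced by a coarser relation.

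\paragraph{Our contributions}
A graph is \emph{ported} if, at every vertex, the incident edges that lie on cycles have pairwise different labels or directions (Def.~\ref{def:ported}). Bridges are unrestricted. The \emph{profile} of a formula $\varphi(X_1,\dots,X_m)$ in a graph counts its solutions for each tuple of sizes $(|X_1|,\dots,|X_m|)$. We prove the following.

\begin{theorem}\label{thm:invariant}
From a signature $\Sigma$ and an integer $k$ one can compute an \mso\ formula $\varphi_k$ such that two ported graphs over $\Sigma$ of treewidth at most $k$ are isomorphic iff $\varphi_k$ has the same profile in both.
\end{theorem}

\begin{theorem}\label{thm:main}
Given a context-free set $L$ and \mso\ transductions $F,F'$, one can decide whether all outputs of $F$ on $L$ are ported and, if they are, whether $F$ and $F'$ are equivalent on $L$.
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{|l|l|}
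\hline
Outputs & Equivalence\\
\hline\hline
strings, ordered trees & decidable \cite{EM}\\
rooted unordered forests & decidable \cite{BPS}\\
ported graphs, of any treewidth & decidable (\S\ref{sec:decide})\\
strongly connected heaps, 3-connected planar graphs & decidable (\S\ref{sec:remaining})\\
all graphs of treewidth at most $5$ & profiles do not suffice (\S\ref{sec:remaining})\\
\hline
\end{tabular}
\caption{The first two classes are contained in the third.}
\label{tab}
\end{table}

Table~\ref{tab} places these results among the earlier ones. Three points deserve mention.
\begin{enumerate}
\item The main difficulty is the absence of a root. Counting can single out either boundedly many candidate roots or a family of candidates arranged around a circle. In the second case, a theorem from crystallography aligns the circles of the two graphs.
\item For \slr, it becomes decidable whether a given translation between unfolding trees proves an entailment. For definitions that share their unfolding trees and have rules of bounded size, this takes randomized polynomial time (Cor.~\ref{cor:slr}).
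\item Theorem~\ref{thm:invariant} is false without the hypothesis on ports, already for bounded degree and treewidth five (Prop.~\ref{prop:limit}).
\end{enumerate}
This falls short of the full problem of \cite{BS}. Some outputs of treewidth two, such as undirected cacti, are not covered. Technical material from Sections~\ref{sec:rooted}, \ref{sec:unrooted} and \ref{sec:remaining} is given in Appendices~\ref{app:mso} and \ref{app:limit}.

\paragraph{Related work}
Translation into \mso\ gave an early decidable fragment of Separation Logic with inductive definitions \cite{IRS}. Following \cite{IZ}, treewidth boundedness was shown decidable for \slr\ \cite{TWB}, an \mso-definable fragment was given in \cite{BBIZ}, and regular grammars with elementary inclusion tests were found for treewidth two \cite{BIZ,BIZ26}. Our results apply also to sets outside \mso.

Deciding equivalence by encoding outputs as polynomials is the method of \cite{SMK,BPS,BS}. In particular, Section~\ref{sec:rooted} adapts the encoding of forests by irreducible polynomials from \cite{BPS}. Profiles are the \mso-definable graph polynomials of \cite{CMR}, and our algorithm is the equivalence test for weighted tree automata \cite{Seidl}. For cyclic outputs, a related problem is the conjugacy of rational relations on words \cite{AMS}.

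Section~\ref{sec:unrooted} uses the uncrossing argument behind the cactus of minimum cuts \cite{DKL}, the lattice property of convex potentials \cite{Murota}, and the reconstruction theorem of Gr\"unbaum and Moore \cite{GM,Pebody}. The negative result combines a parity gadget in the style of \cite{CFI} with a rank argument in the style of \cite{GKM}.

\section{Definitions}

\paragraph{Graphs and Ports}
Fix a finite signature $\Sigma$ of unary and binary relation symbols. A \emph{graph} is a finite structure over $\Sigma$. The type $\tp(u)$ of a vertex is the set of atoms $P(x)$ and $R(x,x)$ that it satisfies. For $u\neq v$, the type $\tp(u,v)$ is the set of atoms $R(x,y)$ and $R(y,x)$ satisfied by $(u,v)$. We call $\{u,v\}$ an \emph{edge} if $\tp(u,v)\neq\emptyset$. Paths, connectivity and treewidth refer to the resulting simple undirected graph.

A \emph{bridge} is an edge that lies on no cycle. The \emph{clusters} are the connected components left after deleting all bridges. In a connected graph, the bridges join the clusters into a tree.

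\begin{definition}\label{def:ported}
A graph is \emph{ported} if $\tp(u,v)\neq\tp(u,v')$ whenever $v$ and $v'$ are distinct neighbours of $u$ in the cluster of $u$.
\end{definition}

Clusters of ported graphs have degree at most $d=4^{|\Sigma|}$. Every forest is ported. So is every graph whose binary relations are injective partial functions, and every graph whose only binary relation is a partial function (a heap with one field).

\paragraph{Treewidth}
We use two standard facts. Treewidth does not increase in subgraphs. An $n$-vertex graph of treewidth at most $k$ has a set of at most $k+1$ vertices whose removal leaves components of size at most $n/2$.

\section{Logics}

\paragraph{\mso\ and Profiles}
\mso\ quantifies over vertices and sets of vertices. Free vertex variables are treated as singleton sets. The \emph{profile} of $\varphi(X_1,\dots,X_m)$ in $G$ is the polynomial
\[
P_\varphi(G)=\sum_{G\models\varphi(X_1,\dots,X_m)} x_1^{|X_1|}\cdots x_m^{|X_m|}.
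\]
We write $G\equiv_r H$ if $P_\varphi(G)=P_\varphi(H)$ for every $\varphi$ with at most $r$ free variables and quantifier rank at most $r$. A finite list of these formulas, complete up to equivalence, can be computed.

\paragraph{Transductions}
An \emph{\mso\ transduction} takes a fixed number of copies of its input and defines the universe and relations of the output by \mso\ formulas. The formulas may share free set variables, called \emph{parameters}. Each valuation of the parameters that satisfies a given domain formula yields one output. Transductions are effectively closed under composition. A formula about the output can be translated back into a formula about the input, with one set variable per copy for each of its set variables \cite[Chapter 7]{CE}.

A \emph{context-free set} is given as the image of a regular set of ranked trees under a parameterless transduction. This covers hyperedge and vertex replacement grammars, and the set of all graphs of treewidth at most $k$ \cite{CE}. Two transductions are \emph{equivalent on $L$} if, for every input in $L$, either neither has an output, or both do and all these outputs are isomorphic.

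\paragraph{\slr}
A relation atom of \slr\ describes a structure with exactly one tuple. The separating conjunction $*$ takes the union of two structures that have no tuple of a relation in common. Predicates are interpreted as the least solution of a set of inductive definitions (SID). We refer to \cite{IZ} for details, and identify a model with the finite structure on the elements that occur in its tuples.

Let $\D$ be a distinguished unary symbol. We call an SID \emph{guarded} if its rules have the form
\[
\mathsf{A}(\bar x)\leftarrow \exists y_1\dots\exists y_m\,.\ \D(y_1)*\dots*\D(y_m)*\psi,
\]
where $\psi$ is a separating conjunction of predicate atoms and relation atoms other than $\D$. The translation of \mso\ into \slr\ in \cite{IZ} produces rules of this form.

An \emph{unfolding tree} of a nullary predicate records which rule is applied to each predicate atom. The atoms $\D(y_i)$ force all instances of quantified variables to take distinct values. So an unfolding tree $t$ has at most one model $\val(t)$, up to isomorphism. Its vertices are the pairs (node of $t$, variable quantified at that node), and it exists iff no two atoms denote the same tuple of the same relation. The vertex denoted by a variable is found by following parameters up the tree, which is \mso-definable. Hence $\val$ is a parameterless transduction.

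\section{Profiles Determine Rooted Ported Graphs}\label{sec:rooted}

Fix a linear order on types. Let $K$ be a cluster of a ported graph and let $e\in K$. A simple path in $K$ that starts at $e$ is determined by the word of types of its edges. Assign to $a\in K$ the lexicographically least word of a simple path from $e$ to $a$, and order $K$ by these words. This gives a linear order $<_e$ with least element $e$. It is preserved by isomorphisms and is \mso-definable from $e$ (Appendix~\ref{app:mso}).

\begin{proposition}\label{prop:rooted}
There is an \mso\ formula $\rho(v,\bar X)$ such that, for a connected ported graph $G$ and a vertex $v$, the profile of $\rho(v,\cdot)$ in $G$ determines $(G,v)$ up to isomorphism.
\end{proposition}

\begin{proof}
The \emph{entry} of a cluster is $v$ if the cluster contains $v$. Otherwise it is the vertex through which all paths from $v$ enter the cluster. We order each cluster from its entry, and define a tree on the vertices of $G$ with root $v$. The parent of a non-entry is its predecessor in its cluster. The parent of an entry $a\neq v$ is the other end of the bridge that leads from $a$ towards $v$.

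The \emph{colour} $c(a)$ records $\tp(a)$, whether $a$ is an entry, and the type of the bridge to its parent if there is one. For a type $\theta$, let $n_\theta(a)\geq1$ be the rank of the neighbour $b$ of $a$ with $\tp(a,b)=\theta$ in the cluster of $a$. If there is no such neighbour, let $n_\theta(a)=0$. Define the monomial
\[
\ell(a)=x_{c(a)}\prod_\theta x_\theta^{n_\theta(a)}.
\]
The unordered tree labeled by $\ell$ determines $(G,v)$. Indeed, the clusters are the maximal chains consisting of an entry followed by non-entries. The exponents give the edges inside clusters, and the colours give the rest.

With two further variables $y,z$, put
\[
p(a)=z\,\ell(a)+y\prod_{b\text{ child of }a}p(b).
\]
As a polynomial in $y$, $p(a)$ is monic, its other coefficients are divisible by $z$, and its constant term is not divisible by $z^2$. By Eisenstein's criterion it is irreducible. The constant term gives $\ell(a)$, and unique factorization of $(p(a)-z\ell(a))/y$ gives the multiset of the $p(b)$. By induction, $p(v)$ determines the labeled tree.

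Expanding the recursion gives
\[
p(v)=\sum_Z y^{|Y|}z^{|Z|}\prod_{a\in Z}\ell(a),
\]
where $Z$ ranges over the antichains of the tree and $Y$ is the set of vertices that are neither in $Z$ nor below $Z$. A cluster is a chain, so it contains at most one element of $Z$. The exponent of $x_\theta$ is therefore the size of a union of initial segments of distinct clusters. The exponent of $x_c$ is the number of elements of $Z$ of colour $c$. All these sets are definable from $v$ and $Z$, so $p(v)$ is a profile.
\end{proof}

\section{Profiles Determine Ported Graphs}\label{sec:unrooted}

Summing $p(v)$ over all vertices loses the information needed to decode it. We show how to recover one of the summands.

\subsection{A Theorem of Gr\"unbaum and Moore}

The \emph{deck} of a function $\psi:\Z_n\to\mathbb N$ is the map
\[
(s_1,\dots,s_5)\ \mapsto\ \sum_{p\in\Z_n}\psi(p)\,\psi(p+s_1)\cdots\psi(p+s_5).
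\]

\begin{theorem}[\cite{GM}, see also \cite{Pebody}]\label{thm:deck}
For every $n$, two functions $\Z_n\to\mathbb N$ with the same deck are translates of each other.
\end{theorem}

The theorem is usually stated for the correlations of all orders up to six. For nonnegative functions, the lower orders are obtained from the deck by summing over some of the $s_i$ and dividing by a power of $\sum_p\psi(p)$. The sixth power of this last sum is the sum of the deck.

\subsection{Statistics}

Until Section~\ref{sec:finish}, fix connected ported graphs $G,H$ of treewidth at most $k$. A number is \emph{bounded} if it is at most a constant computable from $\Sigma$ and $k$.

A \emph{statistic} with arguments $\bar Y$ is a finite sum of functions of the form
\[
w(A,\bar Y)=\sum_{\bar X\,:\,A\models\varphi(\bar Y,\bar X)} g(|\bar Y|,|\bar X|),\qquad A\in\{G,H\}.
\]
Here $\varphi$ is an \mso\ formula, and $g$ is an arbitrary integer-valued function of the tuple of sizes. Statistics are closed under sums, products and summation over an argument. They include the indicator of any \mso\ condition, and any function of the sizes of finitely many sets definable from the arguments. A statistic without arguments is a linear combination of coefficients of profiles.

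All formulas used below come from a finite list computable from $\Sigma$ and $k$. Only the functions $g$ depend on $G$ and $H$. So there is a bounded $r$ such that, if $G\equiv_r H$, every statistic without arguments that we form has the same value in $G$ and $H$. \emph{We assume $G\equiv_r H$ and prove that $G\cong H$.}

Choose an integer $B$ larger than all coefficients of the profiles of Prop.~\ref{prop:rooted} in $G$ and $H$, and replace distinct monomials by distinct powers of $B$. This gives a statistic $\Phi(A,v)$ with positive values such that
\begin{equation}\label{eq:phi}
\Phi(G,v)=\Phi(H,v')\quad\text{implies}\quad G\cong H.
\end{equation}

\begin{lemma}\label{lem:match}
Let $w\geq0$ and $\Psi$ be statistics with the same arguments. Suppose that the support of $w$ is nonempty in $G$, and that $\Psi$ takes boundedly many values on the support of $w$ in $H$. Then $\Psi(G,\bar Y)=\Psi(H,\bar Y')$ for some $\bar Y,\bar Y'$ in the respective supports.
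\end{lemma}

\begin{proof}
Let $Q(x)=\prod_h(x-h)^2$, where $h$ ranges over these values. As $Q$ has bounded degree, $\sum_{\bar Y}w\cdot Q(\Psi)$ is a statistic. It is zero in $H$, hence in $G$. Its terms are nonnegative, so $Q(\Psi)$ vanishes on the support of $w$ in $G$.
\end{proof}

Call a statistic $w(A,v)\geq0$ a \emph{selector} if its support is nonempty in $G$ and of bounded size in $H$. By Lemma~\ref{lem:match} and \eqref{eq:phi}, the existence of a selector implies $G\cong H$.

We first locate a central cluster. The graphs $G$ and $H$ have the same number of vertices, and the same sizes occur as sides of their bridges, because these are statistics. At most one bridge has two sides of equal size. If there is one, the indicator of its two ends is a selector and we are done.

Otherwise every bridge has a smaller side. Call a bridge \emph{best} if its smaller side has the largest possible size $m$. The smaller sides of two best bridges are not nested and do not cover the graph, so they are disjoint. Let $b,b'$ be the ends of these bridges on the larger sides. A bridge separating $b$ from $b'$ would have more than $m$ vertices on both sides, which is impossible. Hence all best bridges point into one cluster $K_A$. If $A$ has no bridge, let $K_A$ be its vertex set.

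The number of best bridges pointing into a cluster is a statistic. It is nonzero only at $K_A$, and it has the same value in both graphs. Multiplying by it and summing over clusters, we may use $K_A$ in statistics as if it were definable. In particular, $K_G$ and $K_H$ have the same size $n$. If $n=1$ we have a selector, so assume $n\geq2$.

\subsection{Tight Sets}

Let $K$ be either of the two clusters. For $X\subseteq K$, let $\partial X$ be the set of edges of $K$ with exactly one end in $X$. Put $c=d(k+1)$ and $M=12c^2$.

Some $X$ has $|\partial X|\leq c$ and $n/3\leq|X|\leq2n/3$. To see this, take a separator of size at most $k+1$ that leaves components of size at most $n/2$. Form $X$ greedily from these components and the vertices of the separator. Every edge of $\partial X$ then meets the separator.

Let $\lambda_j$ be the least value of $|\partial X|$ when both $X$ and $K\setminus X$ have size at least $n/(3M^j)$. Since $c\geq\lambda_0\geq\lambda_1\geq\dots\geq1$, there is a least $j<c$ with $\lambda_j=\lambda_{j+1}$. Set
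\[
\lambda=\lambda_j,\qquad \varepsilon=\frac1{3M^j},\qquad \delta=\frac{\varepsilon}{M},\qquad \eta=4c\,\delta.
\]
These numbers are the same for $K_G$ and $K_H$, because the number of sets of a given size with a given boundary size at most $c$ is a statistic. We have $\varepsilon\geq3\eta$, $\lambda\eta\leq1/9$ and $\delta\leq1/36$.

A set is \emph{large} if its size is at least $\delta n$. If $X$ and $K\setminus X$ are both large, then $|\partial X|\geq\lambda$. We call $X$ \emph{tight} if, in addition, $|\partial X|=\lambda$. Two sets are \emph{close} if their symmetric difference is not large.

\begin{lemma}\label{lem:close}
The tight sets can be divided into boundedly many groups of pairwise close sets.
\end{lemma}

\begin{proof}
Let $\gamma=\delta/(3c)$ and $m=\lfloor\gamma n/d\rfloor$. If $m=0$, then $n$ is bounded and there is nothing to prove. Otherwise take a rooted spanning tree of $K$, and repeatedly cut off a minimal subtree with at least $m$ vertices. Such a subtree has at most $1+d(m-1)\leq\gamma n$ vertices. Together with the remainder, this partitions $K$ into at most $2d/\gamma+1$ connected parts of size at most $\gamma n$.

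Group the tight sets according to the parts they contain entirely. A tight set splits at most $\lambda$ parts, since each split part contains an edge of its boundary. So two sets in one group differ in at most $2\lambda\gamma n<\delta n$ vertices.
\end{proof}

The \emph{corners} of a pair $(X,Y)$ are $P_1=X\setminus Y$, $P_2=X\cap Y$, $P_3=Y\setminus X$ and $P_4=K\setminus(X\cup Y)$. Their indices are read modulo $4$.

\begin{lemma}\label{lem:uncross}
Let $X$ and $Y$ be tight.
\begin{enumerate}
\item[(a)] If $P_2$ and $P_4$ are large, then $X\cap Y$ and $X\cup Y$ are tight, and no edge joins $P_1$ to $P_3$.
\item[(b)] If all corners are large, then they are tight, exactly $\lambda/2$ edges join $P_i$ to $P_{i+1}$ for each $i$, and no edge joins opposite corners.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m$ edges join $P_1$ to $P_3$, then
\[
|\partial X|+|\partial Y|=|\partial(X\cap Y)|+|\partial(X\cup Y)|+2m.
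\]
Both boundaries on the right have size at least $\lambda$, which gives (a). For (b), apply (a) to $(X,Y)$ and to $(X,K\setminus Y)$. If $m_i$ edges join $P_i$ to $P_{i+1}$, then $m_{i-1}+m_i=\lambda$ for all $i$, and $m_1+m_3=|\partial Y|=\lambda$. Hence all $m_i$ equal $\lambda/2$.
\end{proof}

A \emph{crossing} is a pair of tight sets whose four corners have size at least $\eta n$. The number of crossings is a statistic, so either both clusters have a crossing or neither has.

\subsection{Clusters without a Crossing}

\begin{lemma}\label{lem:nocross}
If there is no crossing, then $G\cong H$.
\end{lemma}

\begin{proof}
By the choice of $\lambda$, some tight set has a size $s$ with $\varepsilon n\leq s\leq n/2$. The same $s$ works in both clusters. Let $\mathcal C$ be the family of tight sets of size $s$, and write $X\sim Y$ if $|X\setminus Y|<\eta n$.

For $X,Y\in\mathcal C$ we have $|P_1|=|P_3|$ and $|P_4|\geq|P_2|$. As there is no crossing, $X\not\sim Y$ implies $|X\cap Y|<\eta n$. If $X\sim Y\sim Z$, then $|X\cap Z|>s-2\eta n\geq\eta n$, so $X\sim Z$. Thus $\sim$ is an equivalence relation on $\mathcal C$. By Lemma~\ref{lem:close} it has boundedly many classes.

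A union $U$ of at most $\lambda+1$ members of one class is tight. Indeed, $|U|\leq n/2+\lambda\eta n$, so the complement of $U$ is large. Any two members have a large intersection, so Lemma~\ref{lem:uncross}(a) applies each time a member is added.

Moreover, $U$ is the union of at most $\lambda$ of these members. For each edge of $\partial U$, choose a member that contains its end in $U$. The union $U'\subseteq U$ of the chosen members is tight and satisfies $\partial U\subseteq\partial U'$. So the two boundaries are equal, and $U'=U$ because $K$ is connected. By induction, the union of an entire class is the union of at most $\lambda$ of its members.

Consider the $\lambda$-tuples of pairwise equivalent members of $\mathcal C$, with repetitions allowed. Let $m$ be the largest size of the union of such a tuple. It is the same in both clusters, since the number of tuples with a union of a given size is a statistic. A union of size $m$ is the union of an entire class, so there are boundedly many such unions. Let $w(A,v)$ count the tuples whose union $U$ has size $m$ and for which $v$ is an end of an edge of $\partial U$. Then $w$ is a selector.
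\end{proof}

\subsection{Clusters with a Crossing}

A crossing arranges $K$ as a ring, and a ring may have no distinguished place. We use the crossing to define coordinates in $\Z_n$.

A \emph{form} assigns an integer $\omega(u,v)=-\omega(v,u)$ to each ordered pair of adjacent vertices of $K$. Its \emph{norm} $\|\omega\|$ is the sum of $|\omega|$ over the edges. For $f:K\to\Z$, let $\nabla f(u,v)=f(v)-f(u)$. Two forms are \emph{cohomologous} if their difference is some $\nabla f$.

Let $(X,Y)$ be a pair of tight sets with large corners. Let $\omega_i(X,Y)$ be the form that is $1$ on the edges from $P_i$ to $P_{i+1}$, is $-1$ on their reverses, and is $0$ elsewhere. By Lemma~\ref{lem:uncross}(b), it has norm $\lambda/2$, and $\omega_1-\omega_2$ is $\nabla$ of the indicator of $P_2$.

\begin{lemma}\label{lem:classes}
As $(X,Y)$ ranges over the crossings, the forms $\omega_1(X,Y)$ lie in boundedly many cohomology classes. None of them is cohomologous to $0$.
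\end{lemma}

\begin{proof}
Let $(X,Y)$ and $(X',Y')$ be crossings with $X$ close to $X'$ and $Y$ close to $Y'$. By Lemma~\ref{lem:uncross}(a), $X\cap X'$ is tight. For each $Z\in\{X,X',X\cap X'\}$, the corners of $(Z,Y)$ have size at least $(\eta-\delta)n$ and so are large. By Lemma~\ref{lem:uncross}(b), exactly $\lambda/2$ edges of $\partial Y$ have both ends in $Z$. Since $X\cap X'$ is contained in both $X$ and $X'$, these three sets of edges coincide. Hence $\omega_1(X,Y)=\omega_1(X',Y)$.

The same argument, applied to the edges of $\partial X'$ inside $Y$, $Y'$ and $Y\cap Y'$, gives $\omega_2(X',Y)=\omega_2(X',Y')$. So $\omega_1(X,Y)$ is cohomologous to $\omega_1(X',Y')$. The first claim now follows from Lemma~\ref{lem:close}.

Each corner of a crossing is connected. Otherwise it would have at most $\lambda$ components, each with fewer than $\lambda$ boundary edges. One of them would have size at least $\eta n/\lambda\geq\delta n$, contrary to the choice of $\lambda$. So some closed walk passes once through $P_1,P_2,P_3,P_4$ in this order. The form $\omega_1$ sums to $1$ along it, whereas every $\nabla f$ sums to $0$.
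\end{proof}

Fix a crossing and let $\omega=\omega_1$. Let $\mu$ be the least norm in the cohomology class of $\omega$, so that $1\leq\mu\leq\lambda/2$. Let
\[
\mathcal M=\{f:K\to\Z \mid \|\omega+\nabla f\|=\mu\}.
\]
This set is closed under adding constants. Every $f\in\mathcal M$ has $\|\nabla f\|\leq\lambda$, so its values differ by at most $\lambda$. The \emph{ends} of $f\in\mathcal M$ are the ends of the edges on which $\omega+\nabla f\neq0$. There is at least one end, and there are at most $\lambda$.

\begin{lemma}\label{lem:lattice}
$\mathcal M$ is closed under pointwise maximum and minimum. The maximum of a finite nonempty subset of $\mathcal M$ is the maximum of at most $\lambda$ of its members.
\end{lemma}

\begin{proof}
On each edge, the values of $\nabla\max(f,g)$ and $\nabla\min(f,g)$ lie between those of $\nabla f$ and $\nabla g$, and have the same sum as these. By convexity of the absolute value,
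\[
\|\omega+\nabla\max(f,g)\|+\|\omega+\nabla\min(f,g)\|\leq\|\omega+\nabla f\|+\|\omega+\nabla g\|.
\]
This proves the first claim.

Let $g$ be the maximum of the subset. For each end of $g$, choose a member that attains the maximum there, and let $g'\in\mathcal M$ be the maximum of the chosen members. Then $\omega+\nabla g'$ agrees with $\omega+\nabla g$ wherever the latter is nonzero. Both forms have norm $\mu$, so they are equal. As $K$ is connected and $g,g'$ agree at a vertex, $g=g'$.
\end{proof}

Call $f\in\mathcal M$ \emph{principal} if there is a vertex $v$ such that every $g\in\mathcal M$ with $g(v)\geq f(v)$ satisfies $g\geq f$ everywhere. Principal functions exist: take the minimum of the finite set $\{g\in\mathcal M\mid g(v)=0\}$.

An \emph{anchor} is a pair $(f,u)$, where $f$ is principal, $\min f=0$, and $u$ is an end of $f$. Its \emph{position} is $\sum_{v\in K}f(v)$ modulo $n$.

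\begin{lemma}\label{lem:fibres}
At most $\lambda^2$ anchors have the same position.
\end{lemma}

\begin{proof}
Suppose that more than $\lambda$ functions $f$ occur at one position. Adding a constant changes the sum by a multiple of $n$, so we obtain more than $\lambda$ distinct principal functions with the same sum. By Lemma~\ref{lem:lattice}, one of them, $f$, is at most the maximum of the others. Let $v$ witness that $f$ is principal. One of the other functions, $g$, has $g(v)\geq f(v)$, and hence $g\geq f$. As the sums are equal, $g=f$, a contradiction. Finally, each $f$ has at most $\lambda$ ends.
\end{proof}

\begin{lemma}\label{lem:cross}
If there is a crossing, then $G\cong H$.
\end{lemma}

\begin{proof}
Let $\Theta(x)=\sum_{t=0}^{\lambda^2}(Cx)^t$, where the integer $C$ exceeds $\lambda^2$ times the $\lambda^2$-th power of every value of $\Phi$. For a crossing $W$ in $A$, define $\psi_W:\Z_n\to\mathbb N$ by
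\[
\psi_W(p)=\sum_{\text{anchors }(f,u)\text{ at position }p}\Theta(\Phi(A,u)).
\]
The digits of $\psi_W(p)$ in base $C$ are the power sums, of degrees $0$ to $\lambda^2$, of the values $\Phi(A,u)$ at position $p$. By Lemma~\ref{lem:fibres} and Newton's identities, $\psi_W(p)$ determines the multiset of these values.

Suppose that two crossings have forms $\omega$ and $\omega+\nabla h$. The map $f\mapsto f-h$ is an order isomorphism between their sets $\mathcal M$. It preserves ends and commutes with adding constants. So it matches their anchors and shifts all positions by the same amount. The two functions $\psi_W$ are then translates and have the same deck. By Lemma~\ref{lem:classes}, only boundedly many decks occur in each graph.

Encode the deck of $\psi_W$ as an integer $\Psi(A,W)$, using its values as digits in a base that is sufficiently large for both graphs. Then $\Psi$ is a sum, over sextuples of anchors, of the product of the six values $\Theta(\Phi(A,u))$ times a function of the six positions. Anchors are \mso-definable from $W$, and their positions are sums of sizes of sets (Appendix~\ref{app:mso}). Hence $\Psi$ is a statistic.

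Apply Lemma~\ref{lem:match} to $\Psi$ and the indicator of crossings. We obtain crossings $W$ in $G$ and $W'$ in $H$ with the same deck. By Theorem~\ref{thm:deck}, $\psi_W$ and $\psi_{W'}$ are translates. Since anchors exist, $\psi_W(p)=\psi_{W'}(p')\neq0$ for some $p,p'$. So $\Phi(G,u)=\Phi(H,u')$ for some $u,u'$, and \eqref{eq:phi} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:invariant}}\label{sec:finish}

By Lemmas~\ref{lem:nocross} and \ref{lem:cross}, connected ported graphs of treewidth at most $k$ that are $\equiv_r$-equivalent are isomorphic. Let $\chi_1,\dots,\chi_N$ list the formulas that define $\equiv_r$, including the true sentence, with disjoint free variables.

Let $\chi$ have all these variables, together with $T_1,\dots,T_N$. It states that, for some $i$, the set $T_i$ is the universe, $\chi_i$ holds, and all variables other than $T_i$ and those of $\chi_i$ are empty. For a nonempty graph $C$,
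\[
P_\chi(C)=\sum_i t_i^{|C|}P_{\chi_i}(C).
\]
This polynomial is nonzero, and it determines $|C|$ and the $\equiv_r$-class of $C$.

Let $\varphi_k$ have the variables of $\chi$ and one more variable $S$. It states that each connected component $C$ satisfies one of two conditions:
\begin{itemize}
\item $S\cap C$ is a singleton and the other variables are disjoint from $C$;
\item $S\cap C=\emptyset$ and the restrictions of the other variables to $C$ satisfy $\chi$ in $C$.
\end{itemize}
Then
\[
P_{\varphi_k}(G)=\prod_C\big(|C|\,s+P_\chi(C)\big).
\]
The roots of this polynomial in $s$ give the multiset of the polynomials $P_\chi(C)/|C|$. The exponents of the $t_i$ give $|C|$, so we recover the multiset of the $P_\chi(C)$. This determines the components up to isomorphism. The converse direction is immediate.\qed

\section{Equivalence Is Decidable}\label{sec:decide}

A \emph{linear representation} for a ranked alphabet assigns to each symbol of rank $j$ a $j$-linear map on $\mathbb Q(\bar x)^N$ with coefficients in $\Z[\bar x]$. It evaluates each tree $t$ to a vector $\nu(t)$. The next lemma is standard \cite{CMR}.

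\begin{lemma}\label{lem:linear}
Given parameterless transductions $F,F'$ on ranked trees and a formula $\varphi$, one can compute a linear representation and a linear form $\alpha$ such that
\[
\alpha(\nu(t))=P_\varphi(F(t))-P_\varphi(F'(t)).
\]
The profile of an undefined output is taken to be $0$.
\end{lemma}

\begin{proof}
Translate $\varphi$ back through $F$. The solutions of $\varphi$ in $F(t)$ correspond bijectively to the annotations of $t$ accepted by a deterministic bottom-up automaton. The monomial of a solution is a product of contributions of the nodes of $t$. For each state, sum the monomials of the annotations that lead to it. The vector of these sums depends multilinearly on the vectors of the immediate subtrees. Do the same for $F'$ and take the direct sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By composition, we may assume that $L$ is a regular set of trees. Being ported is expressible in \mso. Hence we can decide whether all outputs of $F$ on $L$ are ported, whether all those of $F'$ are, and whether $F$ and $F'$ have outputs on the same trees of $L$. If the first test succeeds and another fails, the transductions are not equivalent.

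If all three succeed, write the valuations of the parameters of both transductions into the node labels. We obtain parameterless transductions $F,F'$, both defined on a regular set $\mathcal R$. We must test whether $F(t)\cong F'(t)$ for all $t\in\mathcal R$.

The underlying undirected graphs of the outputs are images of trees under transductions. So their clique-width is at most a computable $w$ \cite[Chapter 7]{CE}. They have no subgraph $K_{d+1,d+1}$, since it would lie within a cluster. By \cite{GW}, a graph of clique-width at most $w$ without this subgraph has treewidth at most $k=3wd-1$. By Theorem~\ref{thm:invariant} and Lemma~\ref{lem:linear} applied to $\varphi_k$, it remains to test whether $\alpha(\nu(t))=0$ on $\mathcal R$.

Take a bottom-up automaton for $\mathcal R$ with $q$ states. For each state, consider the span of the vectors $\nu(t)$ of the trees of height at most $h$ that reach this state. By multilinearity, bases for height $h+1$ can be computed from bases for height $h$. The sum of the dimensions is at most $qN$, so the spans stabilize by height $qN$. Finally, check that $\alpha$ vanishes on the spans of the accepting states.
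\end{proof}

We return to \slr. Let $\mathsf A$ and $\mathsf B$ be nullary predicates of guarded SIDs. A transduction $W$ from unfolding trees of $\mathsf A$ to unfolding trees of $\mathsf B$ is a \emph{witness} if $\val\circ W$ is equivalent to $\val$ on the unfolding trees of $\mathsf A$ that have a model. A witness proves that $\mathsf A$ entails $\mathsf B$.

Two guarded SIDs are \emph{in lockstep} if a given bijection between their rules preserves the head and the sequence of predicate symbols in the body. They then have the same unfolding trees, as in the example of the introduction.

\begin{corollary}\label{cor:slr}
Suppose that the models of $\mathsf A$ are ported.
\begin{enumerate}
\item[(a)] It is decidable whether a given \mso\ transduction is a witness.
\item[(b)] Fix $\Sigma$ and a bound on the number of variables and atoms per rule. For two SIDs in lockstep, deciding whether every unfolding tree of $\mathsf A$ has the same models in both is in $\mathsf{coRP}$.
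\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is an instance of Theorem~\ref{thm:main}.

For (b), label each node of an unfolding tree by its pair of rules, with predicate names erased. The alphabet is now fixed. So are the two transductions $\val$, a bound $k$ on the treewidth, and the representation of Lemma~\ref{lem:linear}. The unfolding trees are accepted by an automaton with one state for each of the $q$ predicates.

First test in polynomial time, by a product with a fixed automaton, that all models of the second SID are ported. Reject if they are not. Since the profile of $\varphi_k$ is never $0$, the instance is now positive iff $\alpha(\nu(t))=0$ for all unfolding trees $t$.

If there is a counterexample, there is one of height at most $qN$, hence of size $2^{O(q)}$. Its polynomial $\alpha(\nu(t))$ has degree $2^{O(q)}$ and coefficients of $2^{O(q)}$ bits. Choose a random prime $p$ of $\Theta(q)$ bits, with a large enough constant, and random values in $\mathbb F_p$ for the variables. With probability at least $1/2$, the polynomial does not vanish there. Over $\mathbb F_p$, the computation of the spans takes polynomial time. Positive instances are always accepted.
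\end{proof}

\section{The Remaining Cases}\label{sec:remaining}

\paragraph{Other Classes of Outputs}
Suppose that a transduction $E$ maps every member of a class $\mathcal C$ to ported graphs, and that outputs of $E$ are isomorphic exactly when the inputs are. Composing with $E$ extends Theorem~\ref{thm:main} to transductions with outputs in $\mathcal C$. We give two examples.

A \emph{heap} is a graph whose binary relations are partial functions. Suppose that every connected component is strongly connected. Simple directed paths from a vertex $v$ then order its component, as in Section~\ref{sec:rooted}. Create a new vertex for each pointer and link the source of the pointer to it, keeping its label. Chain the pointers into $v$ in a list that starts at $v$, ordered by source and then by label. All relations of the result are injective partial functions. The same encoding works if all vertices are reachable from a named one, using the order from that vertex.

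A 3-connected planar graph has a unique embedding in the sphere, which an \mso\ transduction with parameters can compute \cite{C12}. Consider its flags, the incident triples of a vertex, an edge and a face. With the three involutions that change one entry of a triple, the flags form a ported graph. This graph determines the original graph and is determined by it.

\paragraph{Graphs without Ports}
One might hope to prove Theorem~\ref{thm:invariant} for all graphs of bounded treewidth. This is impossible.

\begin{proposition}\label{prop:limit}
There is a signature such that, for every \mso\ formula $\varphi$, two non-isomorphic connected graphs have the same $\varphi$-profile. These graphs have treewidth at most $5$ and degree bounded by an absolute constant.
\end{proposition}

The proof is in Appendix~\ref{app:limit}. It nests symmetric choices to an unbounded depth and combines them by parity. Ports exclude this, because fixing one vertex of a cluster fixes the whole cluster.

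\paragraph{Open Problems}
We do not know whether some profile identifies all graphs of treewidth two, or all planar graphs of a given treewidth. A first case is that of undirected cacti, where each of the nested cycles can be reflected. The formula $\varphi_k$ is very large, and we have not tried to reduce it. It would also be interesting to remove the randomness from Corollary~\ref{cor:slr}(b).

\section{Conclusions}

Equivalence of \mso\ transductions is decidable when the outputs are ported, whatever their treewidth. The reason is that such graphs are identified by counting the solutions of one \mso\ formula, a property that fails for general graphs of treewidth five. For \slr, this gives a way to prove entailments between inductive definitions whose sets of models lie outside \mso.

\appendix

\section{Technical Material from Sections \ref{sec:rooted} and \ref{sec:unrooted}}\label{app:mso}

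\paragraph{The order $<_e$}
Connectivity is \mso-definable, and hence so are bridges, their sides, clusters and entries. A vertex has at most one neighbour of each type in its cluster. So a set of directed edges inside a cluster can be described by one vertex set per type, and \mso\ can quantify over simple paths from $e$.

The longest common initial segment of two such paths consists of the vertices reachable from $e$ along their common directed edges. The first path is lexicographically smaller iff it ends with this segment and the second does not, or it leaves the segment by an edge of smaller type. Thus the least path to each vertex is definable, and so is $<_e$.

\paragraph{Tight sets and anchors}
For $\lambda\leq c$, the condition $|\partial X|=\lambda$ is first-order. All other conditions in the definitions of tight sets, crossings and $\sim$ concern sizes of definable sets. They are placed in the function $g$ of a statistic.

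A function $f:K\to\Z$ with values in a bounded interval is described by its level sets. For a bounded number $m$, the condition $\|\omega+\nabla f\|=m$ is first-order in these sets and the crossing. Every member of $\mathcal M$ is a shift of one with values in $[0,\lambda]$. So $\mu$ is the least norm attained by such functions, and membership in $\mathcal M$ is definable.

To test that $f$ is principal at $v$, it suffices to consider the functions $g\in\mathcal M$ with $g(v)=f(v)$. Any other $g$ with $g(v)\geq f(v)$ can be shifted down to one of these. When $\min f=0$, they have values in $[-\lambda,2\lambda]$, so the test is in \mso.

Finally, an anchor $(f,u)$ is represented in exactly one way by $u$ and the sets $L_t=\{v\mid f(v)\geq t\}$ for $1\leq t\leq\lambda$. Its position is $|L_1|+\dots+|L_\lambda|$ modulo $n$.

\section{Technical Material from Section \ref{sec:remaining}}\label{app:limit}

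\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Consider terms over a constant $0$, a unary symbol $s$ and a binary symbol $f$. Call a term \emph{symmetric} if some node has two children whose subterms are isomorphic as unordered trees.

For a term $\tau$ and $b\in\Z_2$, define a graph $G_b(\tau)$ as follows. Superscripts are taken in $\Z_2$.
\begin{itemize}
\item Each node $v$ gives vertices $v^0,v^1$, related by $E$ in both directions.
\item If $v$ is a leaf, then $L(v^0)$ holds. If $v$ is the root, then $M(v^b)$ holds.
\item If $v$ has a single child $w$, then $S(v^i,w^i)$ holds for both $i$.
\item If $v$ has first child $x$ and second child $y$, take the triples $(v^{i+j},x^i,y^j)$ and $(v^{i+j+1},y^j,x^i)$ for all $i,j$. Each triple is represented by a new vertex, with edges labeled $T_1,T_2,T_3$ to its three entries.
\end{itemize}
The graph is connected and has bounded degree. For a tree decomposition, take one bag of size at most six for each node and its children, and one bag of size four for each triple. So the treewidth is at most five. Both maps $G_b$ are parameterless transductions.

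We claim that $G_0(\tau)\cong G_1(\tau)$ iff $\tau$ is symmetric. An isomorphism preserves $E$, $S$ and the triples. It therefore acts as $v^i\mapsto\pi(v)^{i+\sigma(v)}$, where $\pi$ is an automorphism of $\tau$ as an unordered rooted tree. For a binary node $v$, let $\epsilon(v)=1$ if $\pi$ maps the first child of $v$ to the second child of $\pi(v)$, and let $\epsilon(v)=0$ otherwise. A map of this form preserves $L$, $S$ and the triples iff
\[
\sigma(v)=0,\qquad \sigma(v)=\sigma(w),\qquad \sigma(v)=\sigma(x)+\sigma(y)+\epsilon(v)
\]
at leaves, unary nodes and binary nodes, respectively. Each $\pi$ thus determines exactly one $\sigma$, whose value at the root is $\sum_v\epsilon(v)$. We get an isomorphism from $G_0(\tau)$ to $G_1(\tau)$ exactly when this sum is odd.

If $\tau$ is not symmetric, then $\pi$ is the identity and the sum is $0$. If it is symmetric, exchange two isomorphic sibling subtrees by an isomorphism and its inverse. These contribute equally to the sum, and their parent contributes $1$. This proves the claim.

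Write $\underline m=s^m(0)$, and define contexts with one hole $\square$ by
\[
U_0=\square,\qquad U_{n+1}=f(U_n,\,U_n[\underline n]).
\]
The terms $U_n[\underline m]$ and $U_n[\underline n]$ have different sizes unless $m=n$. By induction on $n$, it follows that $U_n[\underline m]$ is symmetric iff $m<n$.

Apply Lemma~\ref{lem:linear} to $G_0$, $G_1$ and $\varphi$. By multilinearity, for each $n$ there is a linear form $\alpha_n$ such that
\[
\alpha_n(\nu(\underline m))=P_\varphi(G_0(U_n[\underline m]))-P_\varphi(G_1(U_n[\underline m])).
\]
For $m<n$ the two graphs are isomorphic, so $\alpha_n(\nu(\underline m))=0$. The representation has finite dimension, so some $\nu(\underline n)$ lies in the span of $\nu(\underline 0),\dots,\nu(\underline{n-1})$. For this $n$ we have $\alpha_n(\nu(\underline n))=0$. Hence $G_0(U_n[\underline n])$ and $G_1(U_n[\underline n])$ have the same profile, although they are not isomorphic.
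\end{proof}

\end{document}
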